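\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\md}{mid}

\begin{document}

\title[Midpoints of orbits]{Midpoints of orbits and uniformly Lipschitzian
groups on hyperconvex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wi\'{s}nicki and Wo\'{s}ko proved that the common fixed points of a group of
uniformly $L$-Lipschitzian mappings of a hyperconvex space form a nonempty
H\"{o}lder continuous retract, provided that the orbits are bounded and
$L<\sqrt{2}$. We give a short proof. Embed the space in $\ell_\infty(I)$,
send each point to the coordinatewise midpoint of its orbit, retract back to
the space, and iterate. No selection theorem and no estimates for sets of
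centers are needed. The resulting H\"{o}lder exponent tends to $1$ as
$L\to 1$.
\end{abstract}

\maketitle

\section{Introduction}

Hyperconvexity of a nonempty metric space $(M,d)$ means that closed balls
$B(x_i,r_i)$, any number of them, have a point in common as soon as
$d(x_i,x_j)\leq r_i+r_j$ for all $i,j$. The model example is the space
$\ell_\infty(I)$ of bounded real functions on a set $I$. N.~Aronszajn and
P.~Panitchpakdi \cite{ArPa}, who introduced these spaces, identified them
with the absolute nonexpansive retracts.

The fixed point theory of such spaces starts with the theorems of R.~Sine
\cite{Si} and P.~Soardi \cite{So} on nonexpansive mappings. Uniformly
Lipschitzian mappings, first considered by K.~Goebel and W.~A.~Kirk
\cite{GoKi}, were treated by E.~Casini and E.~Maluta \cite{CaMa} in Banach
spaces with uniform normal structure. T.-C.~Lim and H.-K.~Xu \cite{LiXu}
carried that method over to metric spaces with an additional property $(P)$;
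see \cite{EJS} for later developments. For groups of isometries of a
hyperconvex space with bounded orbits, U.~Lang \cite[Prop.~1.2]{La} showed
that the common fixed points form a nonempty hyperconvex set.

A.~Wi\'{s}nicki and J.~Wo\'{s}ko \cite{WiWo} then proved that if a group $G$
acts on a hyperconvex space $M$ by $L$-Lipschitzian mappings, with bounded
orbits and $L<\sqrt{2}$, then its set of common fixed points is a nonempty
H\"{o}lder continuous retract of $M$. Their proof moves from a point to the
center of the center of its orbit, and applies hyperconvexity once more for
each element of $G$ to see that the orbit has shrunk. To get a retraction,
they estimate how radii and centers vary in the Hausdorff metric and invoke
the selection theorem of M.~A.~Khamsi, W.~A.~Kirk and
C.~Mart\'{\i}nez Y\'{a}\~{n}ez \cite{KKM}. We know of no other proof of the
retraction statement.

In this note all of these steps are replaced by one formula,
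\eqref{def} below, whose properties follow from two inequalities for real
numbers. Section~2 uses it to produce common fixed points. Section~3 shows
that the same iteration is a H\"{o}lder continuous retraction
(Theorem~\ref{main}), and obtains Lang's theorem and a retraction theorem for
involutions as by-products. When $M$ is unbounded, H\"{o}lder continuity is
meant on bounded sets; Remark~\ref{unbounded} explains why, and when a global
estimate is available.

The ingredients are old. Shrinking the diameter of an orbit by the factor
$L^2/2$ is the strategy of \cite{WiWo}. Points with properties like (i) and
(ii) of Lemma~\ref{midpoint}, and our way of combining these properties, come
from \cite{So,CaMa,LiXu}; for groups of isometries see also \cite{Wi2}. The
center of the smallest enclosing box is a well-known Lipschitz function of a
set (see \cite[Remark~7.1]{FeSh} for the plane), and retracting linear
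constructions from $\ell_\infty(I)$ is a standard device (see
\cite[Section~2]{La}). The iteration of a Lipschitzian average of the orbit
was used in Hilbert spaces in \cite{Wi1}, and our last estimate is the
argument of \cite[Prop.~1.10]{BeLi} and \cite{Wi1}. Our contribution is the
observation that the retracted midpoint of the orbit does both jobs at once:
it shrinks the orbit and it is Lipschitzian.

We now fix the notation. A \emph{group of uniformly $L$-Lipschitzian mappings}
on $M$ is a family $\{T_a:a\in G\}$ of self-mappings, indexed by a group $G$,
such that $T_e$ is the identity, $T_{ab}=T_aT_b$, and
\begin{equation*}
d(T_ax,T_ay)\leq L\,d(x,y)\qquad (a\in G,\ x,y\in M).
\end{equation*}
Since $L$ may be increased, we always take $L\geq 1$. Put
\begin{equation*}
\delta(x)=\sup_{a,b\in G}d(T_ax,T_bx),\qquad
\Fix G=\{x\in M:\delta(x)=0\}.
\end{equation*}
The triangle inequality gives $\delta(x)\leq\delta(y)+2L\,d(x,y)$. So if one
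orbit is bounded, then $\delta$ is bounded on every bounded set.

Hyperconvexity enters only through the following classical fact.

\begin{theorem}[\cite{ArPa}]\label{AP}
If a hyperconvex space $M$ is a subspace of a metric space $X$, then there is
a nonexpansive mapping $P:X\to M$ which fixes every point of $M$.
\end{theorem}

\begin{proof}
By Zorn's lemma, the identity of $M$ has a maximal nonexpansive extension
$P:Y\to M$ with $M\subset Y\subset X$. If $u\in X\setminus Y$, the balls
$B(Py,d(y,u))$, $y\in Y$, have a common point in $M$. Sending $u$ to that
point contradicts maximality.
\end{proof}

\section{Common fixed points}

Let $\{T_a:a\in G\}$ be a group of uniformly $L$-Lipschitzian mappings with
bounded orbits on a hyperconvex space $M$. By means of the isometric embedding
$x\mapsto d(x,\cdot)-d(x_0,\cdot)$, where $x_0\in M$ is fixed, we regard $M$
as a subset of $\ell_\infty(I)$ with $I=M$. Let $P:\ell_\infty(I)\to M$ be
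given by Theorem~\ref{AP}. Being the fixed point set of $P$, the space $M$ is
closed in $\ell_\infty(I)$ and therefore complete. Define $f:M\to M$ by
\begin{equation}\label{def}
f(x)=P\Big(\tfrac12\sup_{a\in G}T_ax+\tfrac12\inf_{a\in G}T_ax\Big),
\end{equation}
where the supremum and the infimum are taken coordinatewise.

\begin{lemma}\label{midpoint}
For all $x,y\in M$ and $b\in G$,
\begin{enumerate}
\item[(i)] $d(f(x),T_bx)\leq \delta(x)/2$,
\item[(ii)] $d(f(x),y)\leq\sup_{a}d(T_ax,y)$,
\item[(iii)] $d(f(x),f(y))\leq\sup_a d(T_ax,T_ay)\leq L\,d(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a bounded family $s=(s_a)_{a\in G}$ of real numbers, write
$\md s=\frac12(\sup s+\inf s)$. For any two such families,
\begin{equation*}
|\md s-s_b|\leq\tfrac12(\sup s-\inf s),\qquad
|\md s-\md t|\leq\sup_a|s_a-t_a|.
\end{equation*}
Apply this in each coordinate $i\in I$ with $s_a=(T_ax)_i$, taking $t_a=y_i$
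for (ii) and $t_a=(T_ay)_i$ for (iii). This proves the three inequalities with
$P$ omitted from \eqref{def}. They survive the application of $P$, which is
nonexpansive and fixes $T_bx$ and $y$.
\end{proof}

\begin{theorem}\label{exist}
If $L<\sqrt2$, then $Rx=\lim_{n}f^n(x)$ exists for every $x\in M$, and $R$
maps $M$ into $\Fix G$ and fixes every point of $\Fix G$. In particular,
$\Fix G\neq\emptyset$.
\end{theorem}

\begin{proof}
Let $y=f(x)$ and $b\in G$. Using (ii) and then (i), we get
\begin{equation}\label{key}
d(y,T_by)\leq\sup_a d(T_ax,T_by)\leq L\sup_a d(T_{b^{-1}a}x,y)
\leq\frac{L}{2}\,\delta(x).
\end{equation}
As $d(T_ay,T_by)\leq L\,d(y,T_{a^{-1}b}y)$, this yields
\begin{equation}\label{shrink}
\delta(f(x))\leq q\,\delta(x),\qquad\text{where } q=L^2/2<1.
\end{equation}
Hence $\delta(f^n(x))\leq q^n\delta(x)$, and (i) with $b=e$ gives
$d(f^{n+1}(x),f^n(x))\leq q^n\delta(x)/2$. So the limit $Rx$ exists and
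\begin{equation}\label{rate}
d(Rx,f^n(x))\leq\frac{q^n\delta(x)}{2(1-q)}\qquad(n\geq0).
\end{equation}
For each $a\in G$ we have $d(T_aRx,Rx)=\lim_n d(T_af^n(x),f^n(x))=0$, so
$Rx\in\Fix G$. If $x\in\Fix G$, then \eqref{rate} with $n=0$ shows that
$Rx=x$.
\end{proof}

\section{The retraction onto $\Fix G$}

It remains to estimate the modulus of continuity of $R$. This completes the
proof of the theorem of Wi\'{s}nicki and Wo\'{s}ko, which we state with
explicit constants.

\begin{theorem}\label{main}
Let $\{T_a:a\in G\}$ be a group of uniformly $L$-Lipschitzian mappings with
bounded orbits on a hyperconvex space $M$, where $1\leq L<\sqrt2$. Then
$\Fix G$ is a nonempty H\"{o}lder continuous retract of $M$. More precisely,
the retraction $R$ of Theorem~\ref{exist} satisfies
\begin{equation}\label{holder}
d(Rx,Ry)\leq 4D^{1-\alpha}\,d(x,y)^{\alpha}
\end{equation}
for all distinct $x,y\in M$, where
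\begin{equation*}
\alpha=\frac{\log(2/L^2)}{\log(2/L)}\in(0,1],\qquad
D=\max\Big\{d(x,y),\ \frac{\delta(x)+\delta(y)}{2-L^2}\Big\}.
\end{equation*}
Thus $R$ is $\alpha$-H\"{o}lder continuous on every bounded subset of $M$.
\end{theorem}

\begin{proof}
Put $\theta=q/L<1$. Then $\theta^\alpha=q$ and $2(1-q)=2-L^2$. Choose the
integer $n\geq0$ for which $\theta^{n+1}<d(x,y)/D\leq\theta^n$. By
\eqref{rate} at $x$ and at $y$, and by (iii) applied $n$ times,
\begin{equation*}
d(Rx,Ry)\leq q^nD+L^nd(x,y)\leq 2q^nD
=\frac{2D}{q}\,(\theta^{n+1})^{\alpha}
\leq\frac{2D}{q}\Big(\frac{d(x,y)}{D}\Big)^{\alpha}.
\end{equation*}
Since $q\geq1/2$, this gives \eqref{holder}. Finally, $D$ stays bounded when
$x$ and $y$ range over a bounded set.
\end{proof}

\begin{remark}\label{unbounded}
If $M$ is bounded, then $R$ is $\alpha$-H\"{o}lder continuous on all of $M$.
A retraction with this property exists whenever $\Fix G$ is bounded. Indeed, a
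closed ball $B\supset\Fix G$ is hyperconvex (adjoin $B$ to any given family of
balls centered in $B$), so Theorem~\ref{AP} provides a nonexpansive retraction
$Q:M\to B$, and we may take $R\circ Q$.

If $\Fix G$ is unbounded, no retraction onto it satisfies a global H\"{o}lder
inequality with exponent less than $1$, since it must preserve arbitrarily
large distances. In that case H\"{o}lder continuity has to be read on bounded
sets. This is also what the argument of \cite{WiWo} gives, as its last step is
a lemma about bounded spaces. We do not claim a Lipschitzian retraction for
$L>1$.
\end{remark}

The selection constructed in \cite{WiWo} has the Lipschitz bound $4L$, for
which the computation above gives the exponent $\log(2/L^2)/\log(8/L)$. This
tends to $1/3$ as $L\to1$, whereas our $\alpha$ tends to $1$. At $L=1$ we
recover Lang's theorem in full.

\begin{corollary}[{\cite[Prop.~1.2]{La}}]
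For a group of isometries with bounded orbits on a hyperconvex space $M$, the
set $\Fix G$ is a nonempty nonexpansive retract of $M$, and hence is
hyperconvex.
\end{corollary}

\begin{proof}
By (iii) the mapping $f$ is nonexpansive, and so is $R=\lim_n f^n$. Balls
centered in $\Fix G$ which have a common point $x\in M$ also contain $Rx$.
\end{proof}

For involutions, a fixed point was found in \cite{WiWo} under the weaker
assumption $L<2$. The retraction exists in that range too.

\begin{corollary}
If $T$ is an $L$-Lipschitzian involution of a hyperconvex space $M$ and
$1\leq L<2$, then there is a retraction of $M$ onto $\Fix T\neq\emptyset$
which is H\"{o}lder continuous on bounded sets, with exponent $\log_2(2/L)$.
\end{corollary}

\begin{proof}
Here $G=\mathbb{Z}_2$ and $\delta(y)=d(y,Ty)$, so \eqref{key} already gives
\eqref{shrink} with $q=L/2$. The remaining steps of the proofs of
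Theorems~\ref{exist} and~\ref{main} apply with this $q$, with $\theta=1/2$ and
$\alpha=\log_2(2/L)$, and with $2-L$ in place of $2-L^2$.
\end{proof}

\end{document}
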